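# Four involutions suffice: a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Malcolm's theorem that every element of a non-abelian finite simple group is a product of at most four involutions. The proof uses no Deligne–Lusztig theory. The unitary, symplectic and exceptional groups are treated by one argument, which combines Gauss decomposition with the fact that a Jordan block is similar to a symmetric matrix.

## 1. Introduction

**Theorem (Malcolm [M]).** *Every element of a non-abelian finite simple group is a product of at most four involutions.*

### Previous work

Liebeck and Shalev [LS] proved that some absolute bound exists. Knüppel and Nielsen [KN] treated the special linear groups, and Knüppel and Thomsen [KT] the orthogonal groups in odd characteristic.

Malcolm's proof is the only complete one I know. It uses [KN], [KT] and the character-theoretic covering theorems of [GM] and [GT]. Most of its length goes into two further arguments:

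- for the unitary groups, an analysis of Lusztig series, Weil characters and dual pairs;
- for $E_6(q)$ and ${}^2E_6(q)$, character estimates and a study of the elements with large centralizer.

A recent preprint of Liao, Wang and Zhang [LWZ] completes the proof of Thompson's conjecture that each non-abelian finite simple group is the square of a conjugacy class. This gives the Theorem only where the class is also shown to consist of products of two involutions. Their proof also uses Deligne–Lusztig theory.

### What is new

The contribution here is the proof. Ellers and Gordeev [EG, §5] lift factorizations from a Levi subgroup when the factors act without fixed points on the unipotent radical. That condition is hard to meet over small fields.

We drop it. We keep track only of the semisimple parts of the two lifted factors, and show that their unipotent parts do not matter when the centralizers have type $A$ (Lemma 2). For $q\ge4$, this settles all the unitary groups with one diagonal matrix. Apart from finitely many groups, the other cases of this argument need only $2\times2$ and $3\times3$ matrices. The linear, alternating and orthogonal groups get short direct proofs.

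### Results quoted

We use the classification of finite simple groups, textbook facts on algebraic groups [MT], and results (A)–(D) below. As in [M], the sporadic groups and a few small groups are checked from their character tables (§6).

Let $\mathbf G$ be a simple, simply connected algebraic group in characteristic $p$, with Steinberg endomorphism $F$, and let $G=\mathbf G^F$. Fix an $F$-stable maximal torus in an $F$-stable Borel subgroup. Let $T$, $U$, $U^-$ be the groups of $F$-fixed points of this torus and of the two associated opposite maximal unipotent subgroups.

**(A)** ([EG, Theorem 3]; short proof in [CEG].) If $G$ is quasisimple and $h\in T$, then every non-central element of $G$ is conjugate to an element of $U^-hU$.

**(B)** ([Wo], [G1].) Every isometry of a non-degenerate quadratic space over a finite field is a product of two isometries of square $1$. The same holds for symplectic spaces in characteristic $2$.

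**(C)** ([Wa].) Elements of $GU_n(q)$ that are similar as matrices are conjugate in $GU_n(q)$. A matrix over $\mathbb F_q$ that is similar to its inverse and has no eigenvalue $\pm1$ preserves a non-degenerate alternating form. If $q$ is odd, it also preserves a non-degenerate symmetric form.

**(D)** ([G2]; in this form [FMP, Theorem 2.6].) If $G$ is quasisimple, the product of any two regular semisimple classes contains every non-central semisimple element.

We need (D) only for $SL_3$. Its proof is a short congruence for the Steinberg character.

## 2. Alternating and orthogonal groups

Let $(H,N)$ be $(S_n,A_n)$ with $n\ge5$, or $(O(V),\Omega(V))$ with $n=\dim V\ge7$, where $n$ is even if $q$ is even. Then $H/N$ has exponent $2$.

Write $g\in N$ as $t_1t_2$ with $t_i\in H$ and $t_i^2=1$. This is elementary for $S_n$ and is (B) for $O(V)$. The two factors lie in the same coset of $N$, and we may assume this coset is not $N$. It suffices to find involutions $r_1,r,r_2$ in this coset such that neighbours in the sequence $t_1,r_1,r,r_2,t_2$ commute. For then
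$$g=(t_1r_1)(r_1r)(rr_2)(r_2t_2)$$
is a product of four elements of $N$ of square $1$.

**Alternating groups.** Let $r_i$ be a transposition occurring in $t_i$. If $r_1$ and $r_2$ commute, take $r=r_1$. Otherwise they move three points in all, and we let $r$ transpose two other points.

**Orthogonal groups, $q$ even.** Let $Q$ be the quadratic form and $B$ its polarization. Since $t_i\notin\Omega(V)$, the bilinear form $B((1+t_i)w,w')$ has odd rank, so it is not alternating. Hence some $v_i=w+t_iw$ satisfies $Q(v_i)=B(t_iw,w)\ne0$. Note that $t_i$ fixes $v_i$.

The space $\langle v_1,v_2\rangle^\perp$ has dimension greater than $n/2$, so it contains a non-singular vector $v$. Take $r_1,r,r_2$ to be the reflections in $v_1,v,v_2$.

**Orthogonal groups, $q$ odd.** For a non-degenerate subspace $W$, let $\rho_W$ act as $-1$ on $W$ and as $1$ on $W^\perp$. Cosets of $N$ are determined by determinant and spinor norm. So our coset contains $\rho_W$ for all $W$ of a certain dimension $d\in\{1,2\}$ and a certain discriminant. Call these subspaces *admissible*. Any subspace on which the form has rank greater than $d$ contains an admissible one.

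If $n=7$, we arrange $d=1$ by replacing both $t_i$ by $-t_i$ if necessary. Thus $n\ge d+6$.

Choose an admissible $W_2$ in an eigenspace of $t_2$, and a non-singular vector $v\in W_2$. Let $E_\pm$ be the eigenspaces of $t_1$. One of the components of $v$ in $E_\pm$ is non-singular, so the ranks of the two spaces $E_\pm\cap v^\perp$ sum to at least $n-3>2d$. One of them therefore contains an admissible $W_1$.

The space $(W_1+\langle v\rangle)^\perp$ is non-degenerate of dimension $n-d-1$, and $(W_1+W_2)^\perp$ has codimension at most $d-1$ in it. So $(W_1+W_2)^\perp$ has rank at least $n-3d+1>d$, and contains an admissible $W$. Take $r_1,r,r_2$ to be $\rho_{W_1},\rho_W,\rho_{W_2}$.

## 3. The method

Call $x\in G$ **good** if it is inverted by some $t\in G$ with $t^2\in Z(G)$. Both factors of $x=t\cdot t^{-1}x$ then have central square. To prove the Theorem for $G/Z(G)$, it therefore suffices to write every non-central element of $G$ as a product of two good elements.

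Call a semisimple element $s\in G$ **safe** if every element of $G$ with semisimple part $s$ is good. Conjugates and inverses of safe elements are safe.

**Lemma 1.** *Let $G$ be quasisimple. The Theorem holds for $G/Z(G)$ in either of the following cases.*

*(i) $T$ contains a safe element.*

*(ii) For some standard Levi subgroup $L$ and some $h\in T$, every element of $(U^-\cap L)\,h\,(U\cap L)$ is a product of two safe elements of $L$.*

*Proof.* Case (i) is case (ii) with $L=T$ and $h=1$.

In case (ii), let $R$ and $R^-$ be the unipotent radicals of the standard parabolic subgroup with Levi factor $L$ and of its opposite. By (A), a non-central element is conjugate to $vlu$, where $v\in R^-$, $u\in R$ and $l\in(U^-\cap L)h(U\cap L)$. Write $l=ab$ with $a,b\in L$ safe, so that $vlu=(va)(bu)$.

The subgroup $\langle a\rangle$ is a Hall $p'$-subgroup of the soluble group $R^-\langle a\rangle$. So the semisimple part of $va$ is conjugate to $a$, and $va$ is good. Likewise $bu$ is good. ∎

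When we apply (ii), the elements $l$ will be tuples of matrices, which we call blocks. Each block of $l$ has the same determinant as the corresponding block of $h$. By uniqueness of triangular factorization, *if a block of $h$ is non-scalar, so is that block of $l$*. Non-scalar diagonal matrices exist in $SL_2(K)$ for $|K|\ge4$ and in $SL_3(K)$ for $|K|\ge3$.

For semisimple $s\in G$, choose a maximal torus of $\mathbf G$ containing $s$, with character lattice $\Lambda$ and root system $\Phi$. Put
$$\Psi(s)=\{\alpha\in\Phi:\alpha(s)=1\}.$$
This is the root system of the connected reductive group $C_{\mathbf G}(s)$.

**Lemma 2.** *Suppose that the Weyl group of $\mathbf G$ contains $-1$. If every component of $\Psi(s)$ has type $A$ and $\Lambda/\mathbb Z\Psi(s)$ is torsion-free, then $s$ is safe.*

The case $\Psi(s)=\emptyset$ is allowed, and is well known.

*Proof.* Let $\mathbf C=C_{\mathbf G}(s)$, and let $u\in\mathbf C^F$ be unipotent. We place $su$ in a connected abelian subgroup and invert that whole subgroup.

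Choose an $F$-stable maximal torus $\mathbf S$ of $C_{\mathbf C}(u)^\circ$, and put $\mathbf M=C_{\mathbf C}(\mathbf S)$. This is an $F$-stable Levi subgroup of $\mathbf C$. Its simple roots form part of a basis of $\Lambda$, so its centre is a torus. Hence $Z(\mathbf M)=\mathbf S$, and $s\in\mathbf S$.

The adjoint quotient of $\mathbf M$ is a product of groups $PGL_{n_i}$. By maximality of $\mathbf S$, the image of $u$ in each factor is a single unipotent Jordan block $u_i$. The centralizer of $u_i$ consists of the images of the unipotent polynomials in $u_i$. The quotient map is an isomorphism on maximal unipotent subgroups, so
$$\mathbf A:=C_{\mathbf M}(u)=\mathbf S\times\mathbf V$$
with $\mathbf V$ connected, abelian and unipotent. The group $\mathbf A$ is $F$-stable. It contains $s$, $\mathbf S$ and $u$, so $C_{\mathbf G}(\mathbf A)=\mathbf A$.

Let $w\in\mathbf G$ invert a maximal torus of $\mathbf M$. On each rank one subgroup $\langle\mathbf U_\alpha,\mathbf U_{-\alpha}\rangle$ of $\mathbf G$, it acts as an antidiagonal element of $PGL_2$, and so with order $2$. Thus $w^2\in Z(\mathbf G)$. Also $w$ normalizes $\mathbf M$, inverts $\mathbf S$, and acts on each $PGL_{n_i}$ as inverse transpose in a suitable basis.

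Over an algebraically closed field $k$, a unipotent Jordan block is similar to a symmetric matrix. Indeed, choose a linear form $\ell$ on $k[X]/(X^m)$ with $\ell(1)\ne0\ne\ell(X^{m-1})$. The symmetric form $\ell(yz)$ is non-degenerate and not alternating, so it has an orthonormal basis. Multiplication by $1+X$ is self-adjoint for this form.

After conjugating $w$ by an element of $\mathbf M$, we may therefore assume that each $u_i$ is symmetric. Then so is every polynomial in $u_i$, and $v^w\in v^{-1}\mathbf S$ for all $v\in\mathbf V$. Since $v^w$ is unipotent, $v^w=v^{-1}$. Hence $w$ inverts every element of $\mathbf A$.

The elements of $\mathbf G$ with this property form the coset $w\mathbf A$, which is therefore $F$-stable. As $\mathbf A$ is connected, the Lang–Steinberg theorem gives an $F$-fixed $t\in w\mathbf A$. It inverts $su$, and $t^2=w^2$ is central. ∎

**Corollary 3.**

*(a) A semisimple element of $Sp_{2k}(q)$ with no eigenvalue $\pm1$ is safe.*

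*(b) Let $x$ lie in $SL_n(q)$ or $SU_n(q)$. If $x$ is similar to $x^{-1}$, and its Jordan blocks with eigenvalue $\pm1$ all have size $1$, then $x$ is good.*

*Proof.* (a) Here $\Lambda=\bigoplus\mathbb Z\varepsilon_i$. The centralizer is a product of general linear groups, and in suitable coordinates its roots have the form $\varepsilon_i-\varepsilon_j$. So Lemma 2 applies.

(b) Write the natural module as an $x$-invariant sum $V_0\oplus V_1$, orthogonal in the unitary case, where $V_1=\ker(x^2-1)$. The restriction $x_0$ of $x$ to $V_0$ is similar to its inverse and has no eigenvalue $\pm1$. Its invariant factors lie in $\mathbb F_q[X]$, since in the unitary case $\bar x_0\sim x_0^{-1}\sim x_0$.

Symplectic groups over $\mathbb F_q$ embed in the unitary group of the same dimension by extension of scalars, as do orthogonal groups for odd $q$. So by (C), $x_0$ lies in a symplectic subgroup of $GL(V_0)$, respectively $GU(V_0)$. If $q$ is odd, it also lies in an orthogonal subgroup.

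If $q$ is even or $V_1=0$, apply (a) and extend the inverting element by the identity on $V_1$. Otherwise (B) gives an element of square $1$ inverting $x_0$. Extend it to $V_1$ by the identity, or by a reflection commuting with $x|_{V_1}$, whichever gives determinant $1$. ∎

For a monic irreducible polynomial $f$ over a finite field $K$, let $[f]$ be the set of matrices over $K$ with characteristic polynomial $f$. Since the norm is surjective, any two of these are conjugate by a matrix of determinant $1$. Let $f^*$ be the monic polynomial whose roots are the inverses of those of $f$.

**Lemma 4.**

*(a) Let $f_1,f_2$ be monic irreducible quadratics. If $[f_1][f_2]$ contains no scalar, then it contains every non-scalar matrix of determinant $f_1(0)f_2(0)$.*

*(b) Let $|K|\ge3$, and let $f=X^3-\sigma X^2+\tau X-1$ be irreducible. Then $[f][f]$ contains every non-scalar element of $SL_3(K)$.*

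*Proof.* (a) This is a standard trace argument. Fix $a\in[f_1]$ and identify $K^2$ with the field $E=K[a]$. For $y,z\in E$, the map $b:v\mapsto yv+z\bar v$ satisfies
$$\operatorname{tr}b=\operatorname{Tr}(y),\qquad \operatorname{tr}(ab)=\operatorname{Tr}(ay),\qquad \det b=\mathrm N(y)-\mathrm N(z).$$
We can prescribe both traces by choosing $y$, and then the determinant by choosing $z$. So we can arrange that $b\in[f_2]$ and that $ab$ has any given trace. Non-scalar $2\times2$ matrices with the same trace and determinant are similar.

(b) Semisimple elements are covered by (D). Any other element has eigenvalues $\lambda,\lambda,\lambda^{-2}$ with $\lambda\in K$. For $y\in K$, put
$$a=\begin{pmatrix}0&0&\lambda^{-2}\\ \lambda&y&z\\ 0&\lambda&\sigma-y\end{pmatrix},\qquad c=\begin{pmatrix}0&0&1\\1&0&-\sigma\\0&1&\tau\end{pmatrix},$$
where $z$ is defined by $y(\sigma-y)-\lambda z=\tau$. Then $a$ and $c^{-1}$ lie in $[f]$. Their product $l=ac^{-1}$ satisfies
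$$le_2=\lambda e_2,\qquad le_3=ye_2+\lambda e_3,$$
so it has eigenvalues $\lambda,\lambda,\lambda^{-2}$.

If $\lambda^3\ne1$, then $y=1$ gives the only non-diagonal Jordan form.

If $\lambda^3=1$, put $e=\sigma-\lambda\tau=-\lambda^2f(\lambda^{-1})\ne0$. Then
$$(l-\lambda)c=a-\lambda c=\begin{pmatrix}0&0&0\\0&y&*\\0&0&e-y\end{pmatrix}.$$
This has rank $1$ for $y=0$, and rank $2$ for $y\notin\{0,e\}$. So both non-diagonal Jordan forms occur. ∎

## 4. Unitary, symplectic and linear groups

### 4.1. Unitary and symplectic groups with $q\ge4$

Let $G$ be $SU_n(q)$ or $Sp_n(q)$, including $Sp_2(q)=SL_2(q)$. Put $k=\lfloor n/2\rfloor$, choose $\mu\in\mathbb F_q\setminus\{0,\pm1\}$, and let
$$a=\operatorname{diag}(\mu I_k,\ I_{n-2k},\ \mu^{-1}I_k)\in T.$$
A unitary matrix with semisimple part $a$ has the same Jordan block sizes at $\mu$ and at $\mu^{-1}$, so it is similar to its inverse. In both cases $a$ is safe by Corollary 3, and Lemma 1(i) applies.

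### 4.2. Unitary and symplectic groups with $q\le3$

The groups $Sp_n(2)$ are covered by (B), and $SU_3(3)$ is treated in §6. For the remaining simple groups, $k=\lfloor n/2\rfloor\ge2$. Write $k$ as a sum of $2$'s and at most one $3$. Let $L$ be the corresponding block diagonal subgroup of the standard Levi subgroup that stabilizes two opposite maximal isotropic subspaces.

We apply Lemma 1(ii) with every block of $h$ non-scalar. On the block of size $3$, if there is one, take determinant $1$ and use Lemma 4(b) with $f=X^3-X-1$. This polynomial is irreducible over $\mathbb F_q$ and $\mathbb F_{q^2}$.

*Symplectic groups, $q=3$.* On the blocks of size $2$, take determinant $-1$ and use Lemma 4(a) with $X^2+1$ and $X^2+X-1$. No scalar in $GL_2(3)$ has determinant $-1$, so the lemma applies. The two resulting factors in $L$ are semisimple and have no eigenvalue $\pm1$. They are safe by Corollary 3(a).

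*Unitary groups, $q=2,3$.* The blocks are over $\mathbb F_{q^2}$. Since $q^2\equiv-1\pmod5$, the polynomial $X^4+X^3+X^2+X+1$ splits over this field into two distinct irreducible quadratics $f_1,f_2$, with $f_i^*=f_i$. Their roots have order $5$, so $\pm1\notin[f_1][f_2]$. On the blocks of size $2$, take determinant $1$ and use Lemma 4(a) with $f_1,f_2$.

On the natural module, each of the two resulting semisimple factors has characteristic polynomial
$$(f_1f_2)^j\,(ff^*)^{e}\,(X-1)^{e'},\qquad e,e'\in\{0,1\}.$$
Every matrix with this characteristic polynomial is similar to its inverse, because powers of $f_i$ are self-reciprocal and $f,f^*$ occur at most once. Both factors are therefore safe by Corollary 3(b).

### 4.3. Linear groups

Let $g\in SL_n(q)$ with $n\ge3$. We use a telescoping argument in the spirit of [GHR].

Write $g=g_1\oplus\dots\oplus g_k$, where each $g_i$ is a companion matrix of size $m_i$. Order the summands so that $m_1\ne2$ if possible. Put $\delta_i=\det g_1\cdots\det g_i$, so that $\delta_0=\delta_k=1$, and set
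$$(\alpha_i,\beta_i)=\begin{cases}(\delta_i,\ \delta_{i-1}^{-1})&i\text{ odd},\\ (\delta_{i-1}^{-1},\ \delta_i)&i\text{ even}.\end{cases}$$
If all $m_i=2$ and all $\beta_i=1$, change the signs of $\alpha_1,\alpha_2,\beta_1,\beta_2$. In every case $\alpha_i\beta_i=\det g_i$. The $\alpha_i$ different from $1$ fall into mutually inverse pairs, and so do the $\beta_i$ different from $1$.

Fix a monic irreducible quadratic $\pi$ over $\mathbb F_q$ with constant term $1$. Let $a_i$ be the companion matrix of the polynomial of degree $m_i$ of the form
$$(X-\alpha_i)(X-1)^e\pi^j,\qquad e\in\{0,1\},$$
except that a factor $(X-1)^2$, if it arises, is replaced by $\pi$. Then $\det a_i=\alpha_i$, and $a=\bigoplus a_i$ is good by Corollary 3(b).

The matrices $a_i$ and $g_i$ agree outside the last column. So $b_i=a_i^{-1}g_i$ fixes a hyperplane pointwise and has determinant $\beta_i$. It is a transvection or is similar to $\operatorname{diag}(\beta_i,1,\dots,1)$. Hence $b=a^{-1}g$ is similar to a direct sum of matrices
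$$\begin{pmatrix}\beta&0\\0&\beta^{-1}\end{pmatrix},\qquad\begin{pmatrix}1&1\\0&1\end{pmatrix},\qquad(1).$$
Each of these is inverted by a matrix of square $1$.

If $q$ is odd, a summand $(1)$ occurs: either $m_1\ne2$ and $\beta_1=1$, or some $i$ has $m_i=2$ and $\beta_i\ne1$. A choice of sign on that summand gives the inverting matrix determinant $1$. If $q$ is even, the determinant is $1$ automatically. So $b$ is good, and $g=ab$.

## 5. Exceptional groups

The Weyl group contains $-1$ in all exceptional families except $E_6$ and ${}^2E_6$.

In each use of Lemma 2 below, $\Psi=\Psi(a)$ is the intersection of $\Phi$ with a subspace, so $\mathbb Z\Phi/\mathbb Z\Psi$ is torsion-free. The lattice hypothesis then holds for one of three reasons:

- $\Psi$ is empty.
- $\Phi$ is $G_2$, $F_4$ or $E_8$, so $\Lambda=\mathbb Z\Phi$.
- $\Psi$ has type $A_2$ and $\Phi$ is $D_4$ or $E_7$. The torsion subgroup of $\Lambda/\mathbb Z\Psi$ then has order dividing both $3$ and $|\Lambda:\mathbb Z\Phi|\in\{2,4\}$.

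It remains to compute $\Psi(a)$.

### 5.1. Groups with a safe element in $T$

Lemma 1(i) applies to the following families.

**$G_2(q)$, $q\ge4$.** Take $a=\alpha^\vee(\mu)$, with $\alpha$ a long root and $\mu\in\mathbb F_q\setminus\{0,\pm1\}$. Since $|\langle\beta,\alpha^\vee\rangle|\le2$ for all roots $\beta$, we get $\Psi(a)=\Phi\cap\alpha^\perp$, of type $A_1$.

**${}^3D_4(q)$.** Let $\alpha_1,\alpha_3,\alpha_4$ be the outer simple roots, in the cyclic order given by $F$. Let $\mu$ have the odd order $q^2+q+1$, and take
$$a=\alpha_1^\vee(\mu)\,\alpha_3^\vee(\mu^q)\,\alpha_4^\vee(\mu^{q^2}).$$
A positive root $\sum c_i\alpha_i$ has $c_1,c_3,c_4\in\{0,1\}$, and its value on $a$ is $\mu^{2(c_1+c_3q+c_4q^2)}$. So $\Psi(a)$ is defined by $c_1=c_3=c_4$, and has type $A_2$.

**${}^2B_2(q)$, ${}^2G_2(q)$, ${}^2F_4(q)$, with $q=p^{2m+1}>p$.** In the first two cases, let $\mathbf S$ be the standard maximal torus. In the third, let $\mathbf S$ be the centre of the Levi subgroup of type $A_1\tilde A_1$ on the two end nodes. In each case $\mathbf S$ is a two-dimensional torus with $|\mathbf S^F|=q-1$, so there is an $a\in\mathbf S^F$ of prime order greater than $3$.

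This prime is good for $\Phi$, so $C_{\mathbf G}(a)$ is a proper Levi subgroup. Its connected centre is a non-trivial $F$-stable subtorus of $\mathbf S$. No one-dimensional subtorus is $F$-stable, because $F^2$ acts on cocharacters as the non-square $q$. Hence $C_{\mathbf G}(a)=C_{\mathbf G}(\mathbf S)$, and $\Psi(a)$ is empty or of type $A_1\tilde A_1$.

### 5.2. The remaining families

Here we use Lemma 1(ii), with $h$ in the derived group of the algebraic Levi subgroup. By a *cubic* we mean a monic irreducible cubic over $\mathbb F_q$ with constant term $-1$. There are $(q^2+q+1-\gcd(3,q-1))/3$ cubics, so at least four if $q\ge3$. We write $\varepsilon_i$ for the weights of the natural module of $SL_m$.

For $F_4(2)$, $E_7(2)$ and $E_8(2)$, we replace Lemma 4(b) by the following fact, checked in §6.

$(*)$ *For $m=3,5$, every element of $SL_m(2)$ is a product of two elements of order $2^m-1$.*

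**$F_4(q)$.** Use the Levi subgroup on the two short simple roots, with block $SL_3(q)$. By Lemma 4(b), or $(*)$ if $q=2$, it suffices to show that $a\in[f]$ is safe for every cubic $f$.

All Cartan integers of $F_4$ have absolute value at most $2$. So a root restricts on the torus of $SL_3$ to $0$, $\pm\varepsilon_i$, $\pm2\varepsilon_i$ or $\varepsilon_i-\varepsilon_j$. The eigenvalues of $a$ are distinct and different from $\pm1$. Thus $\Psi(a)$ consists of the roots restricting to $0$. These form a system $A_2$ of long roots, and $a$ is safe.

**${}^2E_6(q)$ for all $q$, and $E_6(q)$ for $q\ge3$.** The graph automorphism of $\mathbf G$ has fixed group $F_4$, giving $F_4(q)\le G$. Each root of $E_6$ restricts to a root of $F_4$. A long root of $F_4$ has a single preimage, with the same root subgroup.

So for the element $a$ just considered, the derived group of $C_{\mathbf G}(a)$ lies in $F_4$. Every element of $G$ with semisimple part $a$ therefore lies in $F_4(q)$, where it is inverted by an element of square $1$. Hence $a$ is safe in $G$.

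Use the Levi subgroup on the four nodes moved by the graph automorphism. Its blocks are $SL_3(q^2)$ in the twisted case and $SL_3(q)\times SL_3(q)$ in the untwisted case. The group $SL_3(q)\le F_4(q)$ above is the subfield subgroup, respectively the diagonal subgroup. Apply Lemma 4(b) with the same cubic in every block; a cubic remains irreducible over $\mathbb F_{q^2}$. Both resulting factors are conjugate to $a$, and so are safe.

**$E_7(q)$ and $E_8(q)$, $q\ge3$.** Use a Levi subgroup of type $2A_2$. Choose cubics $f_1,f_2$ with $f_2\ne f_1,f_1^*$. By Lemma 4(b), it suffices to show that $a\in[f_1]\times[f_2]$ is safe.

No root of $2A_2$ is trivial on $a$. Any other root restricts on each $SL_3$ to $0$ or $\pm\varepsilon_i$, since $\Phi$ is simply laced. By the choice of $f_1$ and $f_2$, it is trivial on $a$ only if both restrictions are $0$. So $\Psi(a)=\Phi\cap(2A_2)^\perp$. This has type $A_2$ in $E_7$ and type $2A_2$ in $E_8$.

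**$E_7(2)$ and $E_8(2)$.** Use a Levi subgroup of type $A_4$, and $(*)$. An element $a\in SL_5(2)$ of order $31$ has distinct eigenvalues $\lambda,\lambda^2,\lambda^4,\lambda^8,\lambda^{16}$. No non-empty proper subset of these has product $1$.

A root outside $A_4$ restricts to a sum of at most four distinct $\varepsilon_i$. So $\Psi(a)=\Phi\cap A_4^\perp$. This has type $A_2$ in $E_7$ and type $A_4$ in $E_8$.

## 6. The finite checks

It remains to check $(*)$, and the Theorem for $SU_3(3)$, $G_2(3)$, ${}^2F_4(2)'$, $E_6(2)$ and the sporadic groups. These are routine calculations with published character tables [At], [Br].

Let $S=S^{-1}$ be a proper, non-empty union of conjugacy classes in a finite group $H$. Put $\delta=|S|/|H|$, and let $\chi(S)$ be the mean value of $\chi$ on $S$. By Frobenius' formula, $g\in S^2$ if and only if
$$\sum_{\chi\in\operatorname{Irr}H}\chi(S)^2\,\frac{\operatorname{Re}\chi(g)}{\chi(1)}>0.\tag{1}$$
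Orthogonality gives $\sum_\chi\chi(S)^2=1/\delta$. So (1) holds whenever
$$\frac{\operatorname{Re}\chi(g)}{\chi(1)}>-\frac{\delta}{1-\delta}\quad\text{for all }\chi\text{ with }\chi(S)\ne0.\tag{2}$$
In the following cases, (2) can be read from [At].

| $H$ | $S$: all elements of order | $\delta$ | (2) holds for |
|---|---|---|---|
| $SL_3(2)$ | $7$ | $2/7$ | all $g$ (least ratio $-1/3$) |
| $SL_5(2)$ | $31$ | $6/31$ | all $g$ (least ratio $-1/15$) |
| $G_2(3)$ | $7$, $8$ or $13$ | $\frac17+\frac28+\frac2{13}$ | all $g$ (since $\delta>1/2$) |
| ${}^2F_4(2)'$, $Fi_{22}$ | $13$ | $2/13$ | all $g$ of order $>2$ |
| $Fi_{23}$ | $17$ | $1/17$ | all $g$ of order $>2$ |

The first two rows give $(*)$. In $G_2(3)$, the elements of $S$ are regular semisimple, so they are good by Lemma 2. In the last two rows, the elements of $S$ are real and have centralizers of odd order, so they are inverted by involutions.

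Direct evaluation of (1) gives $S^2=H$ for the class $3B$ of $SU_3(3)$ and the class $13A$ of $E_6(2)$. Both computations are recorded in [LWZ]. The first class is the regular unipotent class, and it meets $SO_3(3)\cong S_4$. The second meets $F_4(2)$ in regular semisimple elements, to which Lemma 2 applies. So both classes consist of products of two involutions.

Finally, in every sporadic group $H$ other than $Fi_{22}$ and $Fi_{23}$, Zisser's computation of covering numbers [Z] gives $C^4=H$ for every non-trivial class $C$. Take $C$ to be a class of involutions. (The stronger bound three for all sporadic groups is computed from the same tables in [M].)

By the classification of finite simple groups, the Theorem is proved. ∎

**Sharpness.** As is known from [KN], four cannot be replaced by three. For example, let $g=\operatorname{diag}(\omega,\omega,\omega,\omega,\omega^2)$ in the simple group $SL_5(4)$, where $\omega$ has order $3$. If $g=t_1t_2t_3$ with $t_i^2=1$, then $(gt_3)^2=g\cdot t_3gt_3$ is similar to its inverse. But it acts as $\omega^2$ on a subspace of dimension at least $3$, which is impossible in dimension $5$.
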